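\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\title{A least-freezing principle for the supercooled Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a selection principle for the supercooled Stefan problem, in every dimension, that is well posed and agrees with classical solutions. On successive time intervals of length $h$, one minimizes a time average of the volume of ice among all weak solutions. For every bounded open set and every supercooling below the latent heat, this determines a unique global weak solution. It depends continuously on the domain and the temperature, and at the end of each step its ice is attached to the initial ice. We prove that a smooth solution is the unique minimizer on all short intervals, so that for small $h$ the selected solution equals it exactly. We also show that in dimension two or more no continuous selection agrees with all classical solutions, so a parameter such as $h$ is necessary.
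\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A supercooled liquid can freeze in many different ways without violating the balance of heat. Which of them is the solution? We study this question for the one-phase supercooled Stefan problem
$$
(\eta-\chi_{\{\eta>0\}})_t-\Delta\eta=0\quad\hbox{in }\R^d\times(0,\infty).\leqno(St)
$$
The liquid occupies $\{\eta>0\}$ and has temperature $-\eta$. Initially it fills a bounded open set $U$, with $\eta=\eta_0$. We write $I(t)\subset U$ for the ice formed up to time $t$, and we ask the liquid to freeze as little as it can.

\begin{problem}\label{prob}
Given $(U,\eta_0)$ and $T>0$, minimize
\begin{equation}\label{cost}
\cC_T(\eta):=\int_0^T(T-t)\,|I(t)|\,dt
\end{equation}
among all weak solutions of $(St)$ on $[0,T]$ with this initial datum.
\end{problem}

Solving Problem~\ref{prob} with $T=h$, restarting from the state at time $h$, and repeating, gives what we call the \emph{least-freezing solution with step $h$}. The construction resembles De Giorgi's minimizing movements \cite{DG}, but it involves no discretization error: for each $h$ it produces an exact weak solution.

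\medskip

For a single front in one dimension, the selection of a solution is well understood. One takes the physical solution, whose jumps are as small as possible \cite{DNS,Mu}, or the minimal solution, which has the least ice \cite{CRS}. These notions rest on an ordering of fronts. In higher dimensions the ordering is lost, because a part of the front that advances shields its neighbours.

Kim and Kim \cite{KK} related $(St)$ in $\R^d$ to optimal Brownian stopping with a free target. They obtained global solutions for initial domains prepared by an obstacle problem; see also the earlier work of DiBenedetto and Friedman \cite{DF}. Choi, Kim and Kim \cite{CKK} then proved existence for prescribed Lipschitz domains. Their \emph{maximal solutions} maximize a spatially weighted lifetime of the particles over the whole future. Chu, Kim and Munoz \cite{CKM} extended existence to arbitrary bounded open sets, showed that weak solutions can be glued in time and are highly non-unique, and proved stability of maximal solutions on Lipschitz domains. They also found that for $d\ge2$ the maximal solution depends on the weight (for $d=1$ it does not; see also \cite{ChKM}). The free boundary in the interior of the freezing zone is analyzed in \cite{EKM}.

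The question whether one can select a physically meaningful solution with a well-posedness theory is raised in \cite{CKM}. A basic test for such a selection is that it should return the classical solution when there is one. As far as we know, no well-posed selection had been shown to pass this test for non-radial data in dimension $d\geq2$. Our results can be summarized as follows.

\medskip

{\it Below the critical supercooling, the least-freezing solution exists for all time, is unique, and is stable, for every bounded open initial domain. If there is a classical solution on $[0,T]$, the two coincide on $[0,T]$ as soon as $h$ is small enough.}

\medskip

In more detail, fix $\delta<1$.
\begin{itemize}
\item[(a)] (Theorems~\ref{thm:sat} and \ref{thm:wp}) If $\eta_0\le\delta$, Problem~\ref{prob} has exactly one solution, and no component of its ice at time $T$ is detached from the initial ice. The least-freezing solution depends continuously on $(U,\eta_0)$ under Hausdorff convergence of $U^c$ and weak convergence of $\eta_0$. No regularity of $\partial U$ is needed.
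\smallskip
\item[(b)] (Theorem~\ref{thm:ws} and Corollary~\ref{cor:ws}) On every sufficiently short time interval, a classical solution is the unique solution of Problem~\ref{prob}. The competitors are all weak solutions, including those with nucleation or fractal interfaces. The data need not be analytic or subcritical.
\smallskip
\item[(c)] (Theorem~\ref{thm:nogo}) If $d\ge2$, no selection is both continuous in the sense of (a) and equal to every classical solution on its whole interval of existence.
\end{itemize}

Statement (b) is a weak--strong uniqueness theorem for a criterion in the spirit of Dafermos' entropy rate criterion \cite{Da}. For the compressible Euler equations, criteria of this type can reject the expected solution \cite{Ma}. For $(St)$ the criterion picks out the smooth solution, although that solution is unstable at all small wavelengths.

\subsection{The connection between Problem~\ref{prob} and free targets}
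In the particle picture of \cite{KK}, $\eta$ is the density of Brownian particles that have not yet stopped, and $|I(t)|$ is the mass stopped by time $t$. The cost \eqref{cost} is then $\frac12\mathbb E[(T-\tau)_+^2]$. Thus Problem~\ref{prob} corresponds to the free target problem with constraint $\chi_U$ and Lagrangian $-(T-t)_+$. Like the type (I) costs of \cite{KK}, this Lagrangian increases in time. Like the costs of \cite{CKK}, it rewards survival. Unlike both, it ignores what happens after time $T$.

Our proofs use potentials in place of stopping times. As in \cite{CKK}, we relax the problem to a concave one and obtain saturation of the density constraint from a dual variable. Here the dual variable is a nonnegative subharmonic function $\psi$. The new point is a dead core estimate (Lemma~\ref{lem:core}): where $\psi$ is small, it vanishes identically. This identifies the ice with the support of $\psi$ and makes the ice stable in the Hausdorff sense, which is what allows the minimization to be iterated.

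For (b) we have to construct a dual variable for a given classical solution. It must solve a Cauchy problem for the Laplacian across the layer swept by the front, and this problem is ill posed. It can be solved because of a difference in scaling. In time $t$ the front moves a distance of order $t$, whereas it becomes analytic in space with radius of order $\sqrt t$. We prove the latter with the hodograph transform of Kinderlehrer and Nirenberg \cite{KN} and Angenent's parameter trick \cite{An}, and then apply Ovsyannikov's iteration \cite{Ov}.

\subsection{Remarks on what remains open}
We do not determine the limit $h\to0$ after the classical solution has broken down, or when there is none. It is not known whether this limit is unique or has a sharp interface. Statement (a) is also restricted to $\eta_0\le\delta<1$. Without that restriction a weak solution may fail to exist \cite{CKK}, and a complete theory would have to allow jumps.

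\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\item A \emph{datum} is a pair $(U,\eta_0)$, where $U\subset\R^d$ is nonempty, bounded and open, and $\eta_0\in L^\infty(\R^d)$ is positive a.e.\ in $U$ and zero outside $U$.
\item For $\delta\in(0,1)$, $\cD_\delta$ is the set of data with $\eta_0\le\delta$.
\item $(U_n,\eta_0^n)\to(U,\eta_0)$ means that the $U_n$ lie in a fixed ball, $\operatorname{dist}(\cdot,U_n^c)\to\operatorname{dist}(\cdot,U^c)$ uniformly, and $\eta_0^n\to\eta_0$ weakly-$*$ in $L^\infty$.
\item $v(t)$ stands for $v(\cdot,t)$, and $\iint$ is the integral over $\R^d\times(0,T)$ unless a domain is indicated.
\item Statements about $W^{2,p}$ and $W^{2,1}_p$ hold for all $p<\infty$. For linear parabolic estimates we refer to \cite[Ch.~IV]{LSU}.
\end{itemize}

\subsection{Weak and classical solutions}

\begin{definition}\label{def:weak}
A function $0\le\eta\in L^1(\R^d\times(0,T))$ is a \emph{weak solution} on $[0,T]$ with datum $(U,\eta_0)$ if there is an increasing family of measurable sets $I(t)\subset U$ with the following two properties. First, $\{\eta(t)>0\}=U\setminus I(t)$ up to a null set, for a.e.\ $t$. Second, the \emph{potential} $v(t):=\int_0^t\eta(\tau)\,d\tau$ satisfies
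\begin{equation}\label{weak}
v_t-\Delta v=\eta_0-\chi_{I(t)}\ \hbox{ in }\R^d\times(0,T),\qquad v=0\ \hbox{ on }U^c\times[0,T].
\end{equation}
\end{definition}

The equation in \eqref{weak} is $(St)$ integrated in time, so this is the notion used in \cite{KK,CKK,CKM}, with $\Delta$ in place of $\frac12\Delta$. The equation gives $v\in W^{2,1}_p$, so $v$ and $\nabla v$ are continuous. The condition on $U^c$ is automatic for Lipschitz $U$. In general it says that slits and punctures of $U$ count as ice.

By Duhamel's formula, $v(t)=\int_0^te^{\tau\Delta}(\eta_0-\chi_{I(t-\tau)})\,d\tau$. Since $I$ increases, it follows that
\begin{equation}\label{heatbound}
\eta(t)\le e^{t\Delta}\eta_0 .
\end{equation}
Integrating \eqref{weak} in space gives $|I(t)|=\int\eta_0-\int\eta(t)$, and therefore
\begin{equation}\label{costv}
\cC_T(\eta)=\frac{T^2}2\int\eta_0-\iint v .
\end{equation}

\begin{definition}\label{def:classical}
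A \emph{classical solution} on $[0,T_*)$ consists of bounded open sets $\Omega_t$, whose boundaries $\Gamma_t$ are smooth and depend smoothly on $t\in[0,T_*)$, and a function $\eta$ that is smooth on $\{(x,t):x\in\overline{\Omega_t},\ 0\le t<T_*\}$. We require that $\eta$ be positive and caloric in $\Omega_t$, that $\eta=0$ on $\Gamma_t$, and that $\Gamma_t$ move into $\Omega_t$ with normal speed $|\nabla\eta|>0$.
\end{definition}

Extended by zero, a classical solution is a weak solution with $U=\Omega_0$ and $I(t)=U\setminus\Omega_t$.

\subsection{Potential flows and the obstacle problem}
Fix $(U,\eta_0)\in\cD_\delta$ and $T>0$. Let $\cS$ be the set of continuous $v\ge0$ on $\R^d\times[0,T]$ such that $v(0)=0$ and $v_t-\Delta v\le\eta_0$ in the sense of distributions. For $0\le W\in C_c(\R^d)$ put
$$
J(W):=\sup\Big\{\iint v\ :\ v\in\cS,\ v(x,t)\le W(x)\Big\}.
$$
The functional $J$ is nonnegative and concave. If $v\in\cS$ and $a\ge0$, then $(v-a)_+\in\cS$, because it is the maximum of two subsolutions. Hence $J$ is continuous in the uniform norm on functions supported in a fixed ball.

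The next lemma is the obstacle problem description of the potential flow; compare \cite[Section~4.3]{KK}.

\begin{lemma}\label{lem:obs}
Let $W\ge0$ be continuous, with $W=0$ on $U^c$ and $\nu:=\eta_0+\Delta W\in L^\infty$. Then $\{v\in\cS:v\le W\}$ has a largest element $v=v_W$. Let
$$
s(x):=\sup\{t\in[0,T]:v(x,t)<W(x)\}\quad(\sup\emptyset:=0),
$$
and let $\eta:=v_t$ on $\{t<s(x)\}$ and $\eta:=0$ elsewhere. Then:
\begin{itemize}
\item[(a)] $v\in W^{2,1}_p$, $0\le v_t\le\delta$, and $\eta$ is positive and caloric in the open set $\{0<t<s(x)\}$.
\item[(b)] $\nu\ge0$ a.e.\ on $\{s<T\}$, and for every $t\in(0,T)$,
\begin{equation}\label{flow}
\eta_0+\Delta v(t)=\eta(t)+\nu\chi_{\{s\le t\}}\quad\hbox{a.e.}
\end{equation}
\item[(c)] The obstacle $V:=v(T)$ has the same $v$ and $s$ as $W$. Moreover $\eta_0+\Delta V=\nu$ a.e.\ on $\{s<T\}$, and $0\le\eta_0+\Delta V\le\delta$ a.e.\ on $\{s=T\}$.
\end{itemize}
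\end{lemma}

\begin{proof}
The problem $\max\{v_t-\Delta v-\eta_0,\,v-W\}=0$, $v(0)=0$, has a solution in $W^{2,1}_p$ by penalization \cite[Ch.~1]{Fr}. By the maximum principle it dominates every subsolution below $W$. In particular it dominates $0$ and $v((t-a)_+)$, so it is nonnegative and nondecreasing. Since $v\le\delta t$, it also dominates $v(t+a)-\delta a$, so $v_t\le\delta$.

If $t<s(x)$, then $v<W$ on $B\times[0,t]$ for a small ball $B\subset U$ about $x$. There $v_t-\Delta v=\eta_0$, so $v_t$ is caloric. If $v_t(x,t)=0$, the strong maximum principle gives $v=0$ on $B\times[0,t]$, hence $\eta_0=0$ in $B$, which is excluded. This proves (a).

On the contact set, $v_t=0$ and $\Delta v=\Delta W$ almost everywhere. This gives the sign of $\nu$ and \eqref{flow} for a.e.\ $t$. It follows that $\Delta v(t)$ is bounded for every $t$. So $v(t)\in W^{2,p}$, and \eqref{flow} holds for every $t$, separately on $\{v(t)=W\}$ and on its open complement.

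For (c), note that $v\le V\le W$, that $V=W$ on $\{s<T\}$, and that $v(x,\cdot)$ increases strictly when $s(x)=T$. The bound on $\{s=T\}$ follows by letting $t\uparrow T$ in \eqref{flow}.
\end{proof}

\section{The relaxed problem and its multiplier}

We keep $(U,\eta_0)\in\cD_\delta$ and $T$ fixed, and define
$$
\cA:=\{W\in C(\R^d):W\ge0,\ W=0\hbox{ on }U^c,\ \Delta W\in L^\infty,\ \eta_0+\Delta W\le1\},\qquad\Phi:=\sup_{\cA}J .
$$
The potential $v$ of any weak solution belongs to $\cS$ and satisfies $v\le v(T)$. By \eqref{weak} and \eqref{heatbound}, $v(T)\in\cA$. Hence
\begin{equation}\label{relax}
\iint v\le\Phi\quad\hbox{for every weak solution.}
\end{equation}

Call $V\in\cA$ \emph{reduced} if $V=v_V(T)$. By Lemma~\ref{lem:obs}(c), every element of $\cA$ can be replaced by a reduced one with the same value of $J$. A reduced $V$ satisfies $0\le\eta_0+\Delta V\le1$, so $|\Delta V|\le1$. By compactness, $\Phi$ is attained, and there is a reduced maximizer.

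\begin{definition}
A \emph{multiplier} is a nonnegative subharmonic function $\psi$ on $U$ such that
\begin{equation}\label{mult}
J(W)+\int_U\psi\,(1-\eta_0-\Delta W)\le\Phi\qquad\hbox{for all }0\le W\in C_c^\infty(U).
\end{equation}
\end{definition}

We always use the upper semicontinuous representative of $\psi$, which is locally bounded, and we regard $\Delta\psi$ as a measure. The choice $W=0$ gives $(1-\delta)\int_U\psi\le\Phi$.

The following lemma extends \eqref{mult} to obstacles that are not compactly supported in $U$. The logarithmic cutoff is of the kind used by Hedberg \cite{He}.

\begin{lemma}\label{lem:cut}
Suppose that a nonnegative subharmonic $\psi$ satisfies \eqref{mult} with some number $\Phi'$ in place of $\Phi$. If $V\in\cA$ is reduced and $0\le Z\in C_c(U)$, then
$$
J(V+Z)-\int Z\,d\Delta\psi+\int_U\psi\,(1-\eta_0-\Delta V)\le\Phi'.
$$
\end{lemma}

\begin{proof}
By mollification, $J(W)-\int W\,d\Delta\psi+\int\psi(1-\eta_0)\le\Phi'$ for all $0\le W\in C_c(U)$.

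Since $V\ge0$ and $|\Delta V|\le1$ in $\R^d$, Harnack's inequality gives $V\le C(V(x)+r^2)$ on $B_r(x)$. The interior gradient estimate with $r^2=V(x)$ then gives $|\nabla V|^2\le CV$.

Choose a smooth convex $G_\ep$ that vanishes near $0$, with $G_\ep'=1$ on $[\ep,\infty)$ and $zG_\ep''(z)\le\ep$. Then $G_\ep(V)\in C_c(U)$ and $G_\ep(V)\to V$ uniformly. Since $\Delta V=0$ a.e.\ on $\{V=0\}$,
$$
\Delta G_\ep(V)=G_\ep'(V)\Delta V+G_\ep''(V)|\nabla V|^2\to\Delta V\quad\hbox{boundedly a.e.}
$$
Take $W=G_\ep(V)+Z$ and let $\ep\to0$, using $\psi\in L^1(U)$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $(U_n,\eta_0^n)\to(U,\eta_0)$ in $\cD_\delta$. Let $V_n$ be reduced maximizers for these data, with flows $v_n$, and let $\psi_n$ be multipliers. Along a subsequence, $V_n\to V$ and $v_n\to v_V$ uniformly and $\psi_n\to\psi$ in $L^1_{loc}(U)$, where $V$ is a reduced maximizer and $\psi$ is a multiplier for $(U,\eta_0)$.
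\end{lemma}

\begin{proof}
We attach the index $n$ to all objects associated with $(U_n,\eta_0^n)$. The $v_n$ are bounded in $W^{2,1}_p$, so a subsequence converges uniformly to some $v\in\cS$. Put $V=v(T)$. Each point of $U^c$ is a limit of points of $U_n^c$, so $V=0$ on $U^c$. Thus $V\in\cA$ and
\begin{equation}\label{usc}
\Phi':=\lim\Phi_n=\iint v\le J(V)\le\Phi .
\end{equation}

Each compact subset of $U$ lies in $U_n$ for large $n$, and the $\psi_n$ are subharmonic and bounded in $L^1$. So a subsequence converges in $L^1_{loc}(U)$ to a subharmonic $\psi\ge0$, and
$$
\int_U\psi(1-\eta_0)\le\liminf\int_{U_n}\psi_n(1-\eta_0^n).
$$
The functions $z_n(t)=\int_0^te^{\tau\Delta}(\eta_0^n-\eta_0)\,d\tau$ tend to zero uniformly. If $\tilde v\in\cS$ and $\tilde v\le W$, then $(\tilde v+z_n-\|z_n\|_\infty)_+$ belongs to $\cS_n$ and lies below $W$. Hence $\liminf J_n(W)\ge J(W)$.

It follows that $\psi$ satisfies \eqref{mult} with $\Phi'$ in place of $\Phi$. Lemma~\ref{lem:cut}, applied to a reduced maximizer and $Z=0$, gives $\Phi\le\Phi'$. So equality holds throughout \eqref{usc}, and in particular $v=v_V$.
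\end{proof}

\begin{proposition}\label{prop:mult}
A multiplier exists. If $\psi$ is a multiplier, $V$ is a reduced maximizer and $\nu=\eta_0+\Delta V$, then
\begin{align}
&\nu=1\quad\hbox{a.e.\ on }\{\psi>0\},\label{slack}\\
&J(V+Z)-J(V)\le\int Z\,d\Delta\psi\quad\hbox{for all }0\le Z\in C_c(U).\label{super}
\end{align}
\end{proposition}

\begin{proof}
Suppose first that $\eta_0|_U$ extends continuously to $\overline U$. Maximize $J$ over $0\le W\in C_c^\infty(U)$, subject to $\eta_0+\Delta W\le1$ in $C(\overline U)$. The value is at most $\Phi$, and the constraint is strict at $W=0$. The multiplier rule for concave problems \cite[\S8.3]{Lu} gives a finite measure $\Lambda\ge0$ on $\overline U$ with
$$
J(W)+\int(1-\eta_0-\Delta W)\,d\Lambda\le\Phi\qquad\hbox{for all }0\le W\in C_c^\infty(U).
$$
Replacing $W$ by $kW$ and letting $k\to\infty$ gives $\int\Delta W\,d\Lambda\ge0$. So $\Lambda|_U$ is a subharmonic function, and it is a multiplier. For general $\eta_0$, mollify, restrict to $U$, and apply Lemma~\ref{lem:limit}.

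Finally, \eqref{slack} and \eqref{super} follow from Lemma~\ref{lem:cut}, because $J(V)=\Phi$ and $\psi(1-\nu)\ge0$.
\end{proof}

\section{Saturation property of the optimizer}

In this section $V$ is a reduced maximizer and $\nu,v,s,\eta$ are as in Lemma~\ref{lem:obs}. We fix a multiplier $\psi$ and put $F:=\{\psi>0\}$. We will show that $\eta$ is a weak solution whose ice at time $T$ is $F$.

The first lemma comes from letting stopped particles run a little longer.

\begin{lemma}\label{lem:lower}
The density $m$ of the absolutely continuous part of $\Delta\psi$ satisfies $m\ge T-s$ a.e.\ on $U\cap\{\nu>0\}$.
\end{lemma}

\begin{proof}
Fix $t_1\in(0,T)$ and a ball $B\Subset U$. As $\tau\to0$, $e^{\tau\Delta}(\Delta\psi|_B)\to m$ a.e.\ in $B$. Let $E\subset B\cap\{s\le t_1\}$ be a measurable set on which this convergence is uniform, and let $g=\nu\chi_E$. For small $\ep>0$ define
$$
z(t):=\int_0^{\min\{\ep,(t-t_1)_+\}}e^{\tau\Delta_B}g\,d\tau,\qquad Z:=z(T),
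$$
where $e^{\tau\Delta_B}$ is the Dirichlet heat semigroup of $B$, extended by zero. Then $z_t-\Delta z\le g\chi_{\{t>t_1\}}$ in $\R^d\times(0,T)$. By \eqref{flow}, $v+z\in\cS$, and clearly $v+z\le V+Z$. So \eqref{super} gives
$$
(T-t_1-\ep)\int Z\le\iint z\le\int Z\,d\Delta\psi\le\int_0^\ep\!\!\int g\;e^{\tau\Delta}(\Delta\psi|_B)\,dx\,d\tau .
$$
Dividing by $\ep$ and letting $\ep\to0$, we obtain $(T-t_1)\int_E\nu\le\int_E\nu m$. By Egorov's theorem, $m\ge T-t_1$ a.e.\ on $B\cap\{s\le t_1,\ \nu>0\}$. It remains to let $t_1$ run through the rationals.
\end{proof}

We use two elementary estimates, valid for concentric balls with $B_{2r}\subset U$:
\begin{equation}\label{elem}
\sup_{B_r}\psi\le2^d\,\frac{|F\cap B_{2r}|}{|B_{2r}|}\,\sup_{B_{2r}}\psi,\qquad\Delta\psi(B_r)\le Cr^{d-2}\sup_{B_{2r}}\psi .
\end{equation}
Iterating the first one shows that
\begin{equation}\label{flat}
\sup_{B_r(x)}\psi=o(r^k)\ \hbox{ for every $k$, at each density point $x$ of }U\setminus F.
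\end{equation}
The second one then gives $m=0$ a.e.\ on $U\setminus F$. By Lemma~\ref{lem:lower}, $\nu=0$ a.e.\ on $(U\setminus F)\cap\{s<T\}$. Also $\nu=0$ a.e.\ on $U^c$. Together with \eqref{slack}, this turns \eqref{flow} into
\begin{equation}\label{flow2}
\eta_0+\Delta v(t)=\eta(t)+\chi_{F\cap\{s\le t\}},\qquad0<t<T.
\end{equation}
This is not yet $(St)$, since $\eta$ might vanish at points outside $F$. The next lemma excludes that.

\begin{lemma}[Dead core]\label{lem:core}
There is $c_1=c_1(d,\delta)>0$ with the following property. If $B_r(x_0)\subset U$ and $\psi\le c_1r^4$ in $B_r(x_0)$, then $\psi=0$ in $B_{r/2}(x_0)$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Let $\gamma=(1-\delta)/4$ and $\theta=\delta+3\gamma<1$. We claim that for some $c_0=c_0(d,\delta)>0$,
\begin{equation}\label{onestep}
B_{2\ell}(x)\subset U\ \hbox{ and }\ \sup_{B_{2\ell}(x)}\psi\le c_0\ell^4\quad\Longrightarrow\quad\psi(x)\le\theta\sup_{B_{2\ell}(x)}\psi .
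\end{equation}
Write $B=B_\ell(x)$. By the mean value inequality it suffices to show that $|F\cap B|\le\theta|B|$.

Choose $\varphi\in C_c^\infty(B_{2\ell}(x))$ with $\varphi\ge\chi_B$, $\int\varphi\le(1+\gamma)|B|$ and $\int|\Delta\varphi|\le C_\gamma\ell^{-2}|B|$. Let $\ep=\gamma/C_\gamma$ and $t_1=T-\ep\ell^2$, and suppose first that $t_1>0$. Since $\nu\ge\chi_F$, \eqref{flow2} gives
$$
\chi_{F\cap\{s>t_1\}}\le\eta(t_1)+\Delta\big(V-v(t_1)\big).
$$
Here $\eta(t_1)\le\delta$ and $0\le V-v(t_1)\le\ep\ell^2$. Testing with $\varphi$, we bound the part of $F$ that freezes late:
$$
|F\cap\{s>t_1\}\cap B|\le(\delta+2\gamma)|B| .
$$
For the part that freezes early, Lemma~\ref{lem:lower} and \eqref{elem} give
$$
|F\cap\{s\le t_1\}\cap B|\le\frac{\Delta\psi(B)}{\ep\ell^2}\le\frac{Cc_0}{\ep}|B|\le\gamma|B|
$$
if $c_0$ is small. If $t_1\le0$, we instead test $\chi_F\le\eta_0+\Delta V$ with $\varphi$ and use $0\le V\le\ep\ell^2$. This proves \eqref{onestep}.

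{\bf Step 2.} Let $M_k=\theta^kc_1r^4$, $\ell_k=(M_k/c_0)^{1/4}$, $r_0=r$ and $r_{k+1}=r_k-2\ell_k$. For small $c_1$ we have $r_k\ge r/2$ for all $k$. By \eqref{onestep} and induction, $\psi\le M_k$ in $B_{r_k}(x_0)$.
\end{proof}

\begin{theorem}[Saturation and uniqueness]\label{thm:sat}
For every $(U,\eta_0)\in\cD_\delta$ and $T>0$, Problem~\ref{prob} has exactly one solution $\eta$. Let $K$ be the support in $U$ of Lebesgue measure restricted to $\bigcup_{t<T}I(t)$. Then:
\begin{itemize}
\item[(a)] $K$ equals $\bigcup_{t<T}I(t)$ up to a null set, $K$ is the support in $U$ of every multiplier, and $|I(t)|\to0$ as $t\to0$.
\item[(b)] Let $\eta(T):=\lim_{t\uparrow T}\eta(t)$ on $U\setminus K$, and $\eta(T):=0$ elsewhere. The \emph{final state} $(U\setminus K,\eta(T))$ belongs to $\cD_\delta$, and $\eta_0+\Delta v(T)=\eta(T)+\chi_K$.
\item[(c)] Every connected component of $K\cup U^c$ meets $U^c$.
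\end{itemize}
\end{theorem}

\begin{proof}
{\bf Step 1: existence.} Let $K$ be, for now, the relative closure of $F$ in $U$. By \eqref{flat} and Lemma~\ref{lem:core}, no density point of $U\setminus F$ lies in $K$. So $|K\setminus F|=0$.

By \eqref{flow2}, $v_t-\Delta v=\eta_0$ in the open cylinder $(U\setminus K)\times(0,T)$. As in Lemma~\ref{lem:obs}(a), $v_t$ is positive there, and it extends to a positive function at $t=T$. Hence $s=T$ on $U\setminus K$.

For $t<T$ the sets $I(t):=U\cap\{s\le t\}$ are therefore contained in $K$, and \eqref{flow2} becomes \eqref{weak}. Since $\{\eta(t)>0\}=U\setminus I(t)$, the function $\eta$ is a weak solution. It has $\iint v=\Phi$, so it solves Problem~\ref{prob} by \eqref{costv} and \eqref{relax}.

{\bf Step 2: uniqueness.} Let $v_1,v_2$ be the potentials of two solutions of Problem~\ref{prob}, and let $\bar v=(v_1+v_2)/2$. Then $\bar v\in\cS$, $\bar v\le\bar v(T)\in\cA$ and $\iint\bar v=\Phi$. So $\bar v(T)$ is a reduced maximizer and $\bar v$ is its flow. By Step 1,
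$$
\eta_0-\bar v_t+\Delta\bar v=\tfrac12\big(\chi_{I_1(t)}+\chi_{I_2(t)}\big)
$$
takes only the values $0$ and $1$. Hence $\chi_{I_1}=\chi_{I_2}$ a.e., and $v_1=v_2$.

{\bf Step 3: properties.} On $F$ we have $\nu=1>\delta$, so $s<T$ a.e.\ there by Lemma~\ref{lem:obs}(c). Thus $K$, $F$ and $\bigcup_{t<T}I(t)$ agree up to null sets. A subharmonic function that vanishes a.e.\ in a ball vanishes in that ball, so $K$ is the set defined in the statement. On $U\cap\{s=0\}=U\cap\{V=0\}$ we have $\nu=\eta_0<1$ a.e. Since this set lies in $K$, it is null. This proves (a).

The set $U\setminus K$ is nonempty because $|K|\le\int\nu=\int\eta_0<|U|$. The rest of (b) follows from Step 1 by letting $t\uparrow T$ in \eqref{flow2}.

Suppose that a component of the closed set $K\cup U^c$ misses $U^c$. It is then compact, so it lies in a compact set $K'\subset K$ that is relatively open in $K$. The function $\psi\chi_{K'}$ is subharmonic in $\R^d$ and has compact support, so it is zero. This contradicts the fact that $K$ is the support of $\psi$, and proves (c).
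\end{proof}

\section{Global-time well-posedness}

\begin{definition}
Let $(U,\eta_0)\in\cD_\delta$ and $h>0$. The \emph{least-freezing solution} $\eta^h$ is defined on $[0,h]$ as the solution of Problem~\ref{prob} with $T=h$, with $I(h):=K$. On each later interval $[kh,(k+1)h]$ it is the solution of the same problem started from the preceding final state. Its ice $I(t)$ is the union of the ice formed in all steps up to time $t$.
\end{definition}

\begin{theorem}[Well-posedness]\label{thm:wp}
For every $h>0$ and every datum in $\cD_\delta$, the function $\eta^h$ is well defined and is a weak solution of $(St)$ on $[0,\infty)$. If $(U_n,\eta_0^n)\to(U,\eta_0)$ in $\cD_\delta$, then for every $t>0$
\begin{equation}\label{conv}
\|\eta^h_n(t)-\eta^h(t)\|_{L^1}\to0,\qquad|I_n(t)\,\triangle\,I(t)|\to0,
\end{equation}
and for every $k$ the states at time $kh$ converge in $\cD_\delta$.
\end{theorem}

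\begin{proof}
By Theorem~\ref{thm:sat}(b) the construction can be repeated indefinitely. Let $v'$ and $I'$ be the potential and the ice of the second step. For $h<t<2h$ we have $v(t)=v(h)+v'(t-h)$, so
$$
v_t-\Delta v=\eta(h)-\chi_{I'(t-h)}-\Delta v(h)=\eta_0-\chi_{K\cup I'(t-h)} .
$$
By induction $\eta^h$ is a weak solution. For the convergence statements it is enough, again by induction, to treat the first step. Since the limits are uniquely determined, we may pass to the subsequence given by Lemma~\ref{lem:limit}.

{\bf Step 1: the domains.} Suppose that $B_{2r}(x)\Subset U\setminus K$. Then $\psi_n\to0$ in $L^1(B_{2r}(x))$, hence uniformly in $B_r(x)$. By Lemma~\ref{lem:core}, $B_{r/2}(x)\subset U_n\setminus K_n$ for large $n$.

If $x\in K$, then $\psi$ has positive integral over each small ball about $x$, so each such ball meets $K_n$ for large $n$. If $x\in U^c$, then $x$ is a limit of points of $U_n^c$. These three facts show that $\operatorname{dist}(\cdot,K_n\cup U_n^c)\to\operatorname{dist}(\cdot,K\cup U^c)$ pointwise, hence uniformly.

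{\bf Step 2: the temperatures.} Fix $t\in(0,h]$. The functions
$$
\mu_n:=\eta_0^n+\Delta v_n(t)=\eta_n(t)+\chi_{I_n(t)}
$$
take values in $[0,\delta]\cup\{1\}$ and converge weakly-$*$ to $\mu:=\eta(t)+\chi_{I(t)}$. On $I(t)\cup U^c$ the limit is $1$ or $0$, so there the convergence is strong in $L^1$.

Let $B\Subset U\setminus I(t)$ be a ball. For large $n$, $B$ lies in $U_n\setminus I_n(t)$. For $t<h$ this is because $v_n(t)<V_n$ on $B$, and for $t=h$ it follows from Step 1. So $\eta_n$ is bounded and caloric in $B\times(0,t]$, and $\mu_n\to\mu$ locally uniformly in $B$.

Thus $\mu_n\to\mu$ in $L^1$. Now $\eta_n(t)=H(\mu_n)$, where $H$ is a Lipschitz function with $H(z)=z$ on $[0,\delta]$ and $H(1)=0$. This gives \eqref{conv}.
\end{proof}

\section{Tangential analyticity and a calibration}\label{sec:cal}

Let $(\Omega_t,\eta)$ be a classical solution on $[0,T_*)$, and fix $T<T_*$. We work on an interval $[t_0,t_0+h]$ with $t_0\in[0,T]$, and shift time so that $t_0=0$. In this section $h$ is small, and $c,C$ are positive constants. Both the smallness of $h$ and the constants depend only on the solution and on $T$.

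Let $N:=\Omega_0\setminus\overline{\Omega_h}$ be the layer swept by the front, and let $s(x)$ be the time at which the front passes $x$. In $D:=\{(x,t):x\in\Omega_t,\ 0<t<h\}$, let $q\in W^{2,1}_p(D)$ solve the backward problem
\begin{equation}\label{adj}
q_t+\Delta q=-1\ \hbox{ in }D,\qquad q=0\ \hbox{ on each $\Gamma_t$ and at }t=h .
\end{equation}
Then $0<q\le h-t$ in $D$. Define
\begin{equation}\label{defm}
m(x):=h-s(x)+|\nabla q(x,s(x))|\,|\nabla s(x)|,\qquad x\in N.
\end{equation}
The purpose of the section is to prove the following.

\begin{proposition}[Calibration]\label{prop:cal}
For small $h$ there is $\psi\in C^2(N\cup\Gamma_h)$, with $\psi$ and $\nabla\psi$ bounded, such that
$$
\Delta\psi=m\ \hbox{ and }\ \psi\ge0\ \hbox{ in }N,\qquad\psi=|\nabla\psi|=0\ \hbox{ on }\Gamma_h .
$$
\end{proposition}

For $d=1$ it suffices to integrate $m\ge0$ twice, so assume $d\ge2$. Fix $p\in\Gamma_0$ and choose coordinates $x=(x',x_d)$ in which $p=0$ and $e_d$ is the inner normal. In a fixed neighbourhood of $(0,0)$ we have $\Omega_t=\{x_d>\rho(x',t)\}$, where $\rho$ is smooth, $\rho(0,0)=0$, $\nabla\rho(0,0)=0$ and $c\le\rho_t\le C$. By compactness, all bounds are uniform in $p$ and $t_0$. We use the complex neighbourhoods
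$$
Z(R,a):=\{\zeta\in\mathbb C^{d-1}:|\zeta-x'|<a\hbox{ for some }x'\in\R^{d-1}\hbox{ with }|x'|\le R\}.
$$
In formulas that are continued to complex arguments, squares such as $|\nabla\rho|^2$ mean $\sum_i\rho_i^2$.

\subsection{Analyticity of the front}

\begin{lemma}\label{lem:rho}
For $0<t\le2h$, the functions $\rho(\cdot,t)$ and $\rho_t(\cdot,t)$ extend holomorphically to $Z(2\sqrt h,c\sqrt t)$. There
$$
|\nabla\rho|\le C\sqrt h,\qquad|D^2\rho|+|\rho_t|\le C.
$$
\end{lemma}

\begin{proof}
{\bf Step 1: a well-posed equation for the front.} Near the origin, for $t\le s(x)$, let $w(x,t):=\int_t^{s(x)}\eta(x,\tau)\,d\tau$. On the front, $\nabla\eta=|\nabla\eta|\,n$ and $\nabla s=n/|\nabla\eta|$, where $n$ is the inner normal. Differentiating, we find
$$
w_t-\Delta w=-1,\qquad\hbox{and}\qquad w=0,\quad\nabla w=0,\quad D^2w=n\otimes n\quad\hbox{on }\Gamma_t .
$$
So $u:=\partial_dw$ is caloric, and on $\Gamma_t$ it satisfies $u=0$ and $|\nabla u|^2=\partial_du=n_d^2$.

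Use $y=(x',u)$ as independent variables, and write $x_d=\phi(y,t)$. The function $\phi$ is smooth, with uniform bounds, in a fixed neighbourhood of the origin in $\{y_d\ge0,\ t\ge0\}$. It satisfies $\phi(x',0,t)=\rho(x',t)$, $\nabla\phi(0,0)=e_d$, and
\begin{equation}\label{hodo}
\begin{aligned}
\phi_t&=\Delta'\phi-\frac{2\nabla'\phi\cdot\nabla'\phi_d}{\phi_d}+\frac{1+|\nabla'\phi|^2}{\phi_d^2}\,\phi_{dd}=:a^{ij}(\nabla\phi)\phi_{ij}&&\hbox{in }\{y_d>0\},\\
\phi_d&=1+|\nabla'\phi|^2&&\hbox{on }\{y_d=0\}.
\end{aligned}
\end{equation}

{\bf Step 2: rescaling.} Fix a real point $|x_0'|\le2\sqrt h$ and a time $t_1\in(0,2h]$. Let $r=\sqrt{t_1}$ and $b=\nabla\phi(x_0',0,t_1)$, so that $|b-e_d|\le C\sqrt h$. On the half cylinder $\{|y|\le1,\ y_d\ge0,\ -1\le\tau\le0\}$ define
$$
z(y,\tau):=r^{-1}\big[\phi(x_0'+ry',ry_d,t_1+r^2\tau)-\phi(x_0',0,t_1)\big]-b\cdot y .
$$
Fix $\alpha\in(0,1)$, and let $\|\cdot\|$ be the norm of $C^{2+\alpha,1+\alpha/2}$. Since $\phi$ is smooth, $\|z\|\le Cr$. By \eqref{hodo},
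$$
z_\tau=a^{ij}(b+\nabla z)z_{ij},\qquad z_d=2b'\cdot\nabla'z+|\nabla'z|^2\ \hbox{ on }\{y_d=0\}.
$$

{\bf Step 3: the parameter trick.} Take smooth cutoffs $\chi(y,\tau)$ and $\chi_1(y,\tau)$ that vanish near $\{|y|=1\}\cup\{\tau=-1\}$, with $\chi=1$ near $(0,0)$ and $\chi_1=1$ on the support of $\chi$. For small $\zeta\in\R^{d-1}$ put
$$
z^\zeta(y,\tau):=z(y'+\zeta\chi(y,\tau),y_d,\tau).
$$
By the chain rule,
$$
z^\zeta_\tau-\Delta z^\zeta=\cN(\zeta,z^\zeta),\qquad z^\zeta_d=\cN_0(\zeta,z^\zeta)\ \hbox{ on }\{y_d=0\}.
$$
Here $\cN(\zeta,f)$ is a rational function of $(\zeta,\nabla f,D^2f)$ and $\cN_0(\zeta,f)$ is a rational function of $(\zeta,\nabla f)$, both with coefficients smooth in $(y,\tau)$.

For complex $\zeta$ and $f$ with $|\zeta|,\|f\|<\ep$, these expressions define holomorphic maps into $C^{\alpha,\alpha/2}$ and $C^{1+\alpha,(1+\alpha)/2}$ respectively. They vanish at $f=0$. Since $a^{ij}(e_d)=\delta_{ij}$, their Lipschitz constants in $f$ are at most $C(\ep+\sqrt h)$.

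Consider, in $\{y_d>0\}\times(-1,0]$, the problem
\begin{equation}\label{fixed}
\begin{aligned}
e_\tau-\Delta e&=\chi_1\big(\cN(\zeta,z+e)-\cN(0,z)\big),\\
e_d&=\chi_1\big(\cN_0(\zeta,z+e)-\cN_0(0,z)\big)\ \hbox{ on }\{y_d=0\},\qquad e(\cdot,-1)=0 .
\end{aligned}
\end{equation}
Fix $\ep$ small and then take $h$ small. By the Schauder estimate for the Neumann problem and the contraction principle, \eqref{fixed} has a unique solution with $\|e\|\le\ep/2$, for each complex $|\zeta|<\ep$. This solution is holomorphic in $\zeta$ and satisfies $\|e\|\le Cr$.

For real $\zeta$, the function $z^\zeta-z$ is supported in the support of $\chi$, has norm at most $Cr$, and solves \eqref{fixed}. So it equals $e$. Evaluating at $(y,\tau)=(0,0)$, we conclude that $z(\zeta,0,0)$ and $z_\tau(\zeta,0,0)$ extend holomorphically to $|\zeta|<\ep$, with modulus at most $Cr$. Finally,
$$
\rho(x_0'+r\zeta,t_1)=\rho(x_0',t_1)+r\,b'\cdot\zeta+r\,z(\zeta,0,0),\qquad\rho_t(x_0'+r\zeta,t_1)=r^{-1}z_\tau(\zeta,0,0).
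$$
The stated bounds follow from Cauchy's estimates. Extensions from different points $x_0'$ agree on overlaps, because they agree at real points.
\end{proof}

\subsection{Analyticity of the adjoint flux}
Let $Q(x',\xi,t):=q(x',\rho(x',t)+\xi,t)$ and $\beta(x',t):=Q_\xi(x',0,t)$.

\begin{lemma}\label{lem:beta}
For $0<t\le h$, the function $\beta(\cdot,t)$ extends holomorphically to $Z(\sqrt h,c\sqrt t)$, with $|\beta|\le C\sqrt h$. At real points, $\beta\ge c\sqrt{h-t}$.
\end{lemma}

\begin{proof}
Extend $q$ by zero for $t>h$, so that $q_t+\Delta q=-\chi_{\{t<h\}}$. For $t<h$ and $\lambda^2=h-t$, the function $\lambda^{-2}q(x+\lambda y,t+\lambda^2\tau)$, $\tau\ge0$, takes values in $[0,1]$ and solves the backward heat equation with right side $-\chi_{\{\tau<1\}}$. Local estimates up to the boundary give $|\nabla q|\le C\sqrt{h-t}$.

If $x\in\Gamma_t$ and $h\to0$, the rescaled domains converge smoothly to a half space. The rescaled functions converge locally, with their gradients, to the bounded solution in that half space, whose normal derivative at $\tau=0$ is positive. This gives the lower bound on $\beta$.

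For the extension, note that $Q=0$ on $\{\xi=0\}$ and
$$
Q_t+\Delta Q-2\nabla\rho\cdot\nabla'Q_\xi+|\nabla\rho|^2Q_{\xi\xi}-(\Delta\rho+\rho_t)Q_\xi=-\chi_{\{t<h\}} .
$$
Fix a real point $|x_0'|\le\sqrt h$ and a time $t_1\in(0,h]$, and let $r=\sqrt{t_1}$. For $|y|\le1$, $y_d\ge0$ and $0\le\tau\le1$, put
$$
\tilde Q(y,\tau):=(r\sqrt h)^{-1}Q(x_0'+ry',ry_d,t_1+r^2\tau).
$$
The gradient bound gives $|\tilde Q|\le C$. The equation for $\tilde Q$ has a right side $f(\tau)$ with $|f|\le1$. So $\tilde Q$ is bounded in $W^{2,1}_p$ on $\{|y|<\frac34,\ \tau<\frac34\}$. We fix $p>d+2$.

Take a smooth cutoff $\chi$ supported in $\{|y|<\frac12,\ \tau<\frac12\}$, with $\chi=1$ near $(0,0)$. For small real $\zeta$, the function $\tilde Q^\zeta:=\tilde Q(y'+\zeta\chi,y_d,\tau)$ solves
$$
(\partial_\tau+\Delta+\cE(\zeta))\tilde Q^\zeta=f(\tau),
$$
where $\cE(\zeta)$ is a linear operator with first and second order terms in $y$. By Lemma~\ref{lem:rho}, used at times $t\in[t_1,2t_1]$, its coefficients extend holomorphically to $|\zeta|<c$ and are bounded by $C(|\zeta|+\sqrt h)$.

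Let $\chi_1$ be the indicator of the support of $\chi$. For real $\zeta$, the difference $e=\tilde Q^\zeta-\tilde Q$ solves
$$
(\partial_\tau+\Delta+\chi_1\cE(\zeta))\,e=\chi_1(\cE(0)-\cE(\zeta))\tilde Q\quad\hbox{in }\{y_d>0\}\times(0,1),
$$
with zero boundary and terminal values. For small complex $\zeta$ and small $h$, this problem has a unique solution in $W^{2,1}_p$, given by a Neumann series. The solution is bounded and holomorphic in $\zeta$.

Since $p>d+2$, evaluation of $\partial_de$ at $(0,0)$ is a bounded functional. Hence $\beta(x_0'+r\zeta,t_1)=\sqrt h\,\partial_d\tilde Q^\zeta(0,0)$ has the required extension.
\end{proof}

By Vitali's theorem, the extensions in both lemmas are continuous in $t>0$.

\subsection{Solution of the Cauchy problem}

\begin{proof}[Proof of Proposition~\ref{prop:cal}]
{\bf Step 1: a first order system.} Parametrize $N$ near $p$ by $(x',t)\mapsto(x',\rho(x',t))$. On the front, $|\nabla q|=\sqrt{1+|\nabla\rho|^2}\,\beta$ and $|\nabla s|=\sqrt{1+|\nabla\rho|^2}/\rho_t$. Hence
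$$
M:=\rho_t\,m=\rho_t(h-t)+(1+|\nabla\rho|^2)\beta .
$$
By the two lemmas, $M(\cdot,t)$ is holomorphic in $Z(\sqrt h,c\sqrt t)$, and
\begin{equation}\label{Mbound}
|M|\le C\sqrt h\ \hbox{ there},\qquad M\ge c\sqrt{h-t}\ \hbox{ at real points}.
\end{equation}
We look for $P=(P',P_d)$, which will be $\nabla\psi$ in these coordinates, as the solution of
\begin{equation}\label{system}
\begin{aligned}
(1+|\nabla\rho|^2)\,\partial_tP_d&=M-\rho_t\big(\operatorname{div}'P'-\nabla\rho\cdot\nabla'P_d\big),\\
\partial_tP'&=\rho_t\nabla'P_d-\nabla\rho\;\partial_tP_d,\qquad P(\cdot,h)=0 .
\end{aligned}
\end{equation}
This has the form $\partial_tP=L(t)P+g(t)$, with
$$
L(t)=\sum_{i<d}A_i(\cdot,t)\,\partial_i,\qquad g=\frac{(-\nabla\rho,1)\,M}{1+|\nabla\rho|^2}.
$$
The matrices $A_i(\cdot,t)$ are holomorphic and bounded in $Z(\sqrt h,c\sqrt t)$. We fix this value of $c$ in the next step.

{\bf Step 2: the iteration.} Set $P=\sum_{k\ge0}P^k$, where
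$$
P^k(t):=(-1)^{k+1}\int_{t<t_1<\dots<t_{k+1}<h}L(t_1)\cdots L(t_k)\,g(t_{k+1})\,dt_1\cdots dt_{k+1}.
$$
For $k\ge1$, use the radii
$$
a_j:=\frac c2\Big(1+\frac{j-1}k\Big)\sqrt{t_j},\qquad1\le j\le k+1 .
$$
They satisfy $\frac c2\sqrt t\le a_j\le c\sqrt{t_j}$ and $a_{j+1}-a_j\ge c\sqrt{t_j}/(2k)$. By Cauchy's estimate, $L(t_j)$ maps bounded holomorphic functions on $Z(\sqrt h,a_{j+1})$ to those on $Z(\sqrt h,a_j)$, with norm at most $Ck/\sqrt{t_j}$. Moreover,
$$
\int_{t<t_1<\dots<t_k<h}\frac{dt_1\cdots dt_k}{\sqrt{t_1\cdots t_k}}=\frac{2^k(\sqrt h-\sqrt t)^k}{k!}.
$$
Using \eqref{Mbound} and $k^k\le e^kk!$, we obtain
$$
|P^k(t)|\le C\sqrt h\,(h-t)\big[C(\sqrt h-\sqrt t)\big]^k\quad\hbox{in }Z(\sqrt h,\tfrac c2\sqrt t).
$$
For small $h$ the series therefore converges to a bounded solution of \eqref{system}, which is $C^1$ for $0<t\le h$.

Since $\sqrt h(\sqrt h-\sqrt t)\le h-t$, we also have $|P-P^0|\le C(h-t)^2$. At real points, \eqref{Mbound} gives $P^0_d\le-c(h-t)^{3/2}$. Hence, for small $h$,
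\begin{equation}\label{sign}
P_d\le0\quad\hbox{for real }|x'|\le\sqrt h,\ \ 0<t\le h .
\end{equation}

{\bf Step 3: the local solution.} Let $\Psi:=-\int_t^h\rho_tP_d\,d\tau$, which is nonnegative by \eqref{sign}. On
$$
N_p:=\{|x'|<\sqrt h,\ \rho(x',0)<x_d<\rho(x',h)\}
$$
define $\psi_p(x',\rho(x',t)):=\Psi(x',t)$. Then $\partial_d\psi_p=P_d$ and $\nabla'\psi_p=\nabla'\Psi-P_d\nabla\rho$. The last expression vanishes at $t=h$, and by \eqref{system} it has the same time derivative as $P'$. So $\nabla\psi_p=P$. By the chain rule and \eqref{system},
$$
\rho_t\,\Delta\psi_p=\rho_t\operatorname{div}'P'-\nabla\rho\cdot\partial_tP'+\partial_tP_d=M .
$$
Thus $\Delta\psi_p=m$, and $\psi_p$ has zero Cauchy data on $\Gamma_h$.

{\bf Step 4: patching.} Every $x\in N$ is within distance $Ch$ of $\Gamma_0$. Set $\psi(x):=\psi_p(x)$, for any $p\in\Gamma_0$ with $|x-p|<\sqrt h/8$. Suppose that $\tilde p$ is another such point. The connected set $N_p\cap\{|x'|<\sqrt h/2\}$ contains $x$, lies in $N_{\tilde p}$, and has an open piece of $\Gamma_h$ in its boundary. On it, $\psi_p-\psi_{\tilde p}$ is harmonic with zero Cauchy data on that piece, so it vanishes. Hence $\psi$ is well defined.
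\end{proof}

\section{Consistency with classical solutions}

\begin{theorem}[Classical solutions freeze least]\label{thm:ws}
Let $(\Omega_t,\eta)$ be a classical solution on $[0,T_*)$, and let $T<T_*$. There is $h_0>0$ such that the following holds for all $t_0\in[0,T]$ and $h\in(0,h_0]$. Every weak solution $\tilde\eta$ on $[0,h]$ with datum $(\Omega_{t_0},\eta(t_0))$ satisfies
$$
\cC_h(\tilde\eta)\ge\cC_h\big(\eta(t_0+\cdot)\big),
$$
with equality only if $\tilde\eta=\eta(t_0+\cdot)$.
\end{theorem}

\begin{proof}
Take $t_0=0$ and use the notation of Section~\ref{sec:cal}. Let $v,\tilde v$ be the potentials of the two solutions, and $I,\tilde I$ their ice. Put $y:=\tilde v-v$ and $Y:=y(h)$. By \eqref{costv},
$$
\cC_h(\tilde\eta)-\cC_h(\eta)=-\iint_Dy-\int_N\int_{s(x)}^hy\,dt\,dx .
$$

{\bf Step 1: the liquid region.} In $D$ we have $y_t-\Delta y=-\chi_{\tilde I(t)}$, and $y(0)=0$. Green's formula with \eqref{adj}, followed by the coarea formula, gives
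$$
\iint_Dy=-\iint_Dq\,\chi_{\tilde I(t)}+\int_Ny(x,s(x))\,|\nabla q(x,s(x))|\,|\nabla s(x)|\,dx .
$$

{\bf Step 2: the frozen region.} For $x\in N$ and $t\ge s(x)$ we have $v(x,t)=v(x,h)$, so
$$
y(x,t)=Y(x)-\big(\tilde v(x,h)-\tilde v(x,t)\big)\le Y(x).
$$
Combining this with Step 1 and \eqref{defm},
\begin{equation}\label{gap}
\cC_h(\tilde\eta)-\cC_h(\eta)\ge\iint_Dq\,\chi_{\tilde I(t)}+\int_N\int_{s(x)}^h\big(\tilde v(h)-\tilde v(t)\big)\,dt\,dx-\int_NYm .
\end{equation}

{\bf Step 3: the last term.} The function $\eta_0$ is Lipschitz in $\R^d$ and vanishes on $\Gamma_0$. So \eqref{heatbound} gives $\tilde\eta\le C\sqrt h\le1$ on $N\times(0,h)$. By \eqref{weak}, $\eta_0+\Delta\tilde v(h)\le1$ in $N$. On the other hand, $\eta_0+\Delta v(h)=1$ in $N$. Hence $\Delta Y\le0$ in $N$.

Also $Y\in C^1(\R^d)$ has bounded Laplacian and vanishes outside $\Omega_0$, so $Y=|\nabla Y|=0$ on $\Gamma_0$. Let $\psi$ be given by Proposition~\ref{prop:cal}, apply Green's formula on $\{\ep<s<h\}$, and let $\ep\to0$. The boundary terms on $\Gamma_h$ vanish, and those on $\Gamma_\ep$ tend to zero. Therefore
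$$
\int_NYm=\int_NY\Delta\psi=\int_N\psi\,\Delta Y\le0 .
$$

So all three terms on the right of \eqref{gap} are nonnegative, which proves the inequality. In case of equality, the first term shows that $\chi_{\tilde I}=0$ a.e.\ in $D$. The second shows that $\tilde\eta=0$ a.e.\ in $\{x\in N,\ t>s(x)\}$. Thus $\chi_{\tilde I}=\chi_I$ a.e., and $\tilde v=v$ by \eqref{weak}.
\end{proof}

\begin{corollary}[Weak--strong uniqueness]\label{cor:ws}
Let $\eta$, $T$ and $h_0$ be as in Theorem~\ref{thm:ws}.
\begin{itemize}
\item[(a)] If $\eta_0\le\delta<1$ and $h\le h_0$, then $\eta^h=\eta$ on $[0,T]$. Moreover, for any data converging to $(\Omega_0,\eta_0)$ in $\cD_\delta$, we have $\eta_n^h(t)\to\eta(t)$ in $L^1$ for $0<t\le T$.
\item[(b)] Let $\tilde\eta$ be a weak solution with the same datum, and suppose that $[0,t_0]$, with $t_0<T$, is the largest interval on which $\tilde\eta=\eta$. Then $\cC_t(\tilde\eta)>\cC_t(\eta)$ for all $t>t_0$ sufficiently close to $t_0$.
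\end{itemize}
\end{corollary}

\begin{proof}
For (a), apply Theorem~\ref{thm:ws} successively at $t_0=0,h,2h,\dots$. The final state of each step is $(\Omega_{t_0+h},\eta(t_0+h))$. The convergence follows from Theorem~\ref{thm:wp}.

For (b), $\tilde\eta(t_0+\cdot)$ is a weak solution with datum $(\Omega_{t_0},\eta(t_0))$, and it differs from $\eta(t_0+\cdot)$ on every interval $[0,h]$. The difference of their costs $\cC_h$ equals $\cC_{t_0+h}(\tilde\eta)-\cC_{t_0+h}(\eta)$.
\end{proof}

\begin{remark}
Every continuous, convex, nonincreasing weight $a$ on $[0,h_0]$ with $a(h_0)=0$ is a positive superposition of the weights $(h-t)_+$, $h\le h_0$. So a classical solution minimizes $\int_0^{h_0}a(t)|I(t)|\,dt$ for all such $a$ at once. This independence of the cost is analogous to the universality found in \cite{KK}.
\end{remark}

\section{Necessity of the time step}

In Corollary~\ref{cor:ws}(a), the threshold $h_0$ depends on the classical solution. We now show that some dependence of this kind is present in every stable selection. The mechanism is Ham's observation \cite{Ham} that crystals of many different shapes grow self-similarly from a point.

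\begin{theorem}\label{thm:nogo}
Let $d\ge2$ and $0<\delta<1$. There is no map from $\cD_\delta$ to global weak solutions with both of the following properties:
\begin{itemize}
\item[(i)] convergence of the data implies convergence of the solutions in the sense of distributions;
\item[(ii)] whenever a datum has a classical solution on $[0,T_*)$, the assigned solution equals it on $[0,T_*)$.
\end{itemize}
\end{theorem}

We use two results of Caffarelli, Petrosyan and Shahgholian on nonnegative solutions of
\begin{equation}\label{pop}
w_t-\Delta w=-\chi_{\{w>0\}}.
\end{equation}
\emph{Nondegeneracy} \cite[Section~5]{CPS}. If solutions $w_n$ converge locally uniformly to $w$, then each compact subset of the interior of $\{w=0\}$ lies in $\{w_n=0\}$ for large $n$.

\emph{Regularity at thick points} \cite[Theorem~II and Sections~13--15]{CPS}. For all $\kappa,M>0$ there is $r_\kappa>0$ with the following property. Let $w\le M$ be a solution in $B_1\times(-1,1)$, with $(0,0)$ on its free boundary. Suppose that $\{w(\cdot,-r^2)=0\}\cap B_r$ contains a ball of radius $\kappa r$ for some $r\le r_\kappa$. Then near $(0,0)$, after a rotation in space, $\{w>0\}$ is the region above a smooth graph $x_d=g(x',t)$. We call free boundary points with this last property \emph{regular}.

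\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
{\bf Step 1: a family of weak solutions.} Let $U=B_1\setminus\{0\}$ and $\eta_0=\delta\chi_U$. Let $A$ be a positive definite matrix of trace $1-\delta$. Choose $W_A\in C^{1,1}(\R^d)$, positive in $U$ and zero elsewhere, as follows. Near $0$ it equals $\frac12x\cdot Ax$. Near $\partial B_1$, inside the ball, it is the radial solution of $\Delta W=1-\delta$ with zero Cauchy data.

Let $v$ and $\eta^A$ be given by Lemma~\ref{lem:obs} for this obstacle. Since $v\le\delta t$, the contact set in $U$ at time $t$ lies within distance $C\sqrt t$ of $\partial U$. For small $t$ we have $\nu=1$ there. So $\eta^A$ is a weak solution on some interval $[0,T_A]$, and $w:=W_A-v$ solves \eqref{pop} near $\partial U$.

{\bf Step 2: for small $t>0$ all free boundary points are regular.} Suppose that $(x_n,t_n)$ are free boundary points that are not regular, with $t_n\to0$. Let $p_n\in\partial U$ be nearest to $x_n$, and set
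$$
w_n(x,t):=t_n^{-1}w(p_n+\sqrt{t_n}\,x,\,t_nt),\qquad\hat x_n:=(x_n-p_n)/\sqrt{t_n}.
$$
Along a subsequence, $\hat x_n\to\hat x$ and $w_n\to w_\infty$ locally uniformly. The limit solves \eqref{pop} in $\R^d\times(0,\infty)$ and satisfies $|w_\infty-w_0|\le\delta t$. Here, up to a rotation, $w_0$ is either $\frac12x\cdot Ax$ or $\frac{1-\delta}2(x_d)_+^2$.

By comparison, such a solution is unique, hence self-similar. It is convex in $x$, by the optimal stopping formula
$$
w_\infty(x,t)=\sup_{\sigma\le t}\mathbb E\big[w_0(x+X_t)\chi_{\{\sigma=t\}}-\sigma\big],
$$
where $X$ is Brownian motion with generator $\Delta$. Therefore $\{w_\infty(t)=0\}=\sqrt t\,E$ for a closed convex set $E$. This set has interior points. Otherwise $w_\infty=e^{t\Delta}w_0-t$, which is negative at $x=0$.

By nondegeneracy, $\hat x\in\partial E$. By convexity there is $\kappa>0$ such that $B_r(\hat x)\cap\sqrt{1-r^2}\,E$ contains a ball of radius $2\kappa r$ for all small $r$. Fix a sufficiently small $r$. By nondegeneracy again, $w_n(\cdot,1-r^2)$ vanishes on the concentric ball of radius $\kappa r$ for large $n$. So $(\hat x_n,1)$ is a regular point of $w_n$, a contradiction.

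{\bf Step 3: conclusion.} Decrease $T_A$ so that all free boundary points with $0<t<T_A$ are regular, and let $\Omega_t=\{w(t)>0\}$. By Schauder theory, $\eta^A=-w_t$ is smooth up to the free boundary, where it vanishes. Hopf's lemma gives $|\nabla\eta^A|>0$ there, and \eqref{weak} identifies this quantity with the normal speed.

So, for $0<\ep<T_A$, the function $\eta^A(\ep+\cdot)$ is a classical solution on $[0,T_A-\ep)$. Its datum $(\Omega_\ep,\eta^A(\ep))$ lies in $\cD_\delta$. As $\ep\to0$ this datum converges to $(U,\eta_0)$, by Step 1 and \eqref{flow}.

A map with properties (i) and (ii) would therefore assign to $(U,\eta_0)$ a solution equal to $\eta^A$ on $(0,T_A)$, for every $A$. But $\eta^A$ determines $A$: for small $t$ its ice contains an open set close to the origin, on which its potential equals $\frac12x\cdot Ax$. When $d\ge2$ there is more than one admissible $A$, and we have a contradiction.
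\end{proof}

\end{document}
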